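\documentclass[11pt]{article}
\usepackage[margin=1.1in]{geometry}
\usepackage{amsmath,amssymb,amsthm}
\numberwithin{equation}{section}
\newtheorem{theorem}{Theorem}[section]
\newtheorem{lemma}[theorem]{Lemma}
\newtheorem{proposition}[theorem]{Proposition}
\newtheorem{remark}[theorem]{Remark}
\newcommand{\R}{\mathbb R}
\newcommand{\Z}{\mathbb Z}
\newcommand{\ep}{\varepsilon}
\newcommand{\la}{\lambda}
\newcommand{\jy}{\langle y\rangle}
\newcommand{\one}{\mathbf 1}
\newcommand{\cK}{\mathcal K}
\newcommand{\cV}{\mathcal V}
\newcommand{\cH}{\mathcal H}
\newcommand{\cL}{\mathcal L}
\newcommand{\cX}{\mathcal X}
\newcommand{\tZ}{\widetilde Z}
\newcommand{\hK}{\widehat K}
\newcommand{\by}{\mathbf y}
\newcommand{\step}[1]{\par\medskip{\it #1}}

\begin{document}
\title{\bf A criterion for local estimates and optimal growth rates for critical fractional equations with a given curvature function}
\author{Claude}
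\date{Autonomous unpublished manuscript}
\maketitle

\begin{abstract}
Let $K$ be a given smooth positive function and $0<\sigma\le1$. We consider positive solutions of
$$(-\Delta)^\sigma u=K(x)u^{\frac{n+2\sigma}{n-2\sigma}}$$
in a punctured neighborhood of $0\in\R^n$. For $n>2\sigma+4$ and $\Delta K(0)\ne0$, we prove that the estimate $u\le C|x|^{-(n-2\sigma)/2}$ fails for some solution if and only if $0$ is a degenerate critical point of $K$ with $\Delta K(0)<0$. For Morse functions it holds in every dimension. We also prove an a priori estimate in terms of $|\nabla K|$ which is valid at every isolated critical point, and we show that its exponent is optimal. This determines the exact growth exponent of singular solutions for a large class of degenerate critical points. The criterion and the growth exponents are also new for the scalar curvature equation.
\end{abstract}

\section{Introduction}

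Let $n\ge2$, $0<\sigma\le1$ and $n>2\sigma$, and put
$$N=n-2\sigma,\qquad p=\frac{n+2\sigma}{n-2\sigma}.$$
This paper concerns the growth at the origin of positive solutions of
\begin{equation}\label{eq}
(-\Delta)^\sigma u=K(x)u^p\qquad\text{in }B_\rho\setminus\{0\}\subset\R^n .
\end{equation}
Up to a constant factor, $K$ is the fractional $Q$-curvature of the metric $u^{4/N}|dx|^2$. It is the scalar curvature for $\sigma=1$, and a boundary mean curvature for $\sigma=1/2$. The basic problem is to decide for which $K$ every solution satisfies
\begin{equation}\label{est}
u(x)\le C|x|^{-N/2}\qquad\text{near }0,
\end{equation}
and to find how fast solutions can grow for the other $K$.

For constant $K$, \eqref{est} is due to Caffarelli, Gidas and Spruck \cite{CGS} when $\sigma=1$, and to Caffarelli, Jin, Sire and Xiong \cite{CJSX} when $\sigma<1$. The model solutions for fractional orders have recently been classified; see \cite{ADKRWY}. For variable $K$ and $\sigma=1$, Chen and Lin \cite{CL,Lin}, Zhang \cite{Zh}, and Taliaferro and Zhang \cite{TZ} gave sufficient conditions for \eqref{est}. These require either that $K$ be flat enough at its critical points, or that $|\nabla K|$ be comparable to a power of $|x|$. Jin and Yang \cite{JY} extended such results to orders $\sigma\ge1$ and left $\sigma<1$ open. Du and Yang \cite{DY} then proved \eqref{est} for $\sigma\in[1/2,1)$ and $n=2,3$, assuming $\nabla K(0)=0$ when $(n,\sigma)=(3,1/2)$.

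In the other direction, Leung \cite{Le} found counterexamples with Lipschitz $K$. Arbitrarily large solutions with $K\in C^1$ were constructed by Taliaferro \cite{Ta} for $\sigma=1$, $n\ge6$, by Du and Yang \cite{DY} for $\sigma<1$, $N>3$, and by Du, Yang and Yang \cite{DYY} for $\sigma=1$, $n=5$. For the Yamabe equation of a smooth background metric, Han, Jiang, Wang, Xiong and Zhang \cite{H1,H2} showed that \eqref{est} holds for $n\le29$ and can fail for $n\ge30$. In all these counterexamples the coefficients are built together with the solution, so they do not decide what happens for a given $K$.

Here $K$ is given, and is smooth and positive near $0$. For $\sigma=1$, a \emph{local solution} is a positive $C^2$ solution of \eqref{eq} for some $\rho>0$. For $\sigma<1$ we use the extension of Caffarelli and Silvestre \cite{CS}, as in \cite{CJSX,DY}. A local solution is then the trace $u=\mathcal U(\cdot,0)$ of a positive weak solution of
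\begin{equation}\label{ext}
\operatorname{div}(t^{1-2\sigma}\nabla\mathcal U)=0\ \text{ in }\mathcal B_\rho^+,\qquad
-\lim_{t\to0^+}t^{1-2\sigma}\partial_t\mathcal U=Ku^p\ \text{ on }B_\rho\setminus\{0\}
\end{equation}
for some $\rho>0$. Here $\mathcal B_\rho^+\subset\R^{n+1}_+$ is the upper half ball, and $\mathcal U$ has finite weighted energy away from $0$.

Our first result is a criterion for \eqref{est}.

\begin{theorem}\label{A}
{\rm(i)} Every local solution satisfies \eqref{est} if at least one of the following holds:
$$N<4,\qquad \nabla K(0)\ne0,\qquad \Delta K(0)>0,\qquad \det\nabla^2K(0)\ne0 .$$
{\rm(ii)} Some local solution violates \eqref{est} if all of the following hold:
\begin{equation}\label{bad}
N>4,\qquad \nabla K(0)=0,\qquad \Delta K(0)<0,\qquad \det\nabla^2K(0)=0 .
\end{equation}
Thus, if $N\ne4$ and $\Delta K(0)\neq0$, condition \eqref{bad} is necessary and sufficient for the failure of \eqref{est}.
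\end{theorem}

In particular \eqref{est} holds for every Morse function, for all $n$ and $\sigma$. For $\sigma=1$, the first, second and fourth cases of (i) are covered by the works quoted above.

The second result replaces \eqref{est} at an arbitrary isolated critical point.

\begin{theorem}\label{B}
Let $N\ge4$, and suppose that $g(r):=\min_{r/2\le|y|\le2r}|\nabla K(y)|$ is positive for small $r>0$. Then every local solution satisfies, near $0$,
\begin{equation}\label{univ}
u(x)\le C\Big(|x|^{-\frac N2}+\big(|x|\,g(|x|)\big)^{-\frac N4}+g(|x|)^{-\frac{N^2}{2(N+2)}}\Big).
\end{equation}
In particular, if $|\nabla K(x)|\ge c|x|^\ell$ with $\ell\ge\frac{N+2}{N-2}$, then $u(x)\le C|x|^{-\ell N^2/(2N+4)}$.
\end{theorem}

By the \L ojasiewicz inequality, solutions therefore grow at most polynomially at an isolated critical point of a real-analytic $K$.

To state the optimality of \eqref{univ}, assume \eqref{bad} and let $E=\ker\nabla^2K(0)$. Near $0$, the set $\{x:\nabla K(x)\in E\}$ is a graph over $E$. Let $\hK(z)$ be the value of $K$ at the point of this graph over $z\in E$. Let $m\in\{3,4,\dots,\infty\}$ be the order of vanishing of $\hK-K(0)$ at $0$. If $m<\infty$, let $P$ be the Taylor term of $\hK$ of degree $m$. Define
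$$\gamma_*(K)=\inf\{\gamma:\ \text{every local solution is }O(|x|^{-\gamma})\text{ at }0\}.$$

\begin{theorem}\label{C}
Assume \eqref{bad} and $m>2N/(N-2)$; the latter is automatic if $N>6$ or $m\ge4$.

{\rm(i)} We have
$$\gamma_*(K)\ge\frac{(m-1)N^2}{2(N+2)} .$$
Equality holds if $\dim E=1$, and also whenever $m<\infty$ and $\nabla P\ne0$ on $E\setminus\{0\}$.

{\rm(ii)} If $\hK$ is constant, then for every continuous $\varphi:(0,1)\to(0,\infty)$ there is a local solution with $u(x)\ne O(\varphi(|x|))$ as $x\to0$.
\end{theorem}

\begin{remark}\rm
If $K$ is real-analytic, satisfies \eqref{bad}, and $\dim E=1$, it follows that arbitrarily large solutions exist exactly when the critical point $0$ is not isolated. As an example, let $(n,\sigma)=(7,1)$ or $(6,1/2)$, and $K=1-f(x_1)-x_2^2-\dots-x_n^2$. For $f=x_1^2$, all solutions are $O(|x|^{-5/2})$. For $f=x_1^4$, we have $\gamma_*(K)=75/14$. For $f=0$, there is no a priori bound.
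\end{remark}

\begin{remark}\rm
At a degenerate critical point, Theorem \ref{A} leaves two borderline cases undecided: $N=4$ with $\Delta K(0)\le0$, and $N>4$ with $\Delta K(0)=0$. The solutions we construct are positive on $\R^n\setminus\{0\}$, and they solve the equation in a punctured ball whose radius may be small.
\end{remark}

All three theorems rest on two balance laws for a single bubble, one for its scale and one for its center. We obtain them by testing with exact Jacobi fields of a truncated difference equation. The other bubbles then appear as a source term, and no energy bound is needed. A related use of Jacobi fields to prove an upper bound appears in \cite{H1}.

The constructions use a reduction with infinitely many bubbles, in the tradition of Schoen \cite{Sc} and Ao, DelaTorre, Gonz\'alez and Wei \cite{ADGW}. The interaction quantities are those of Bahri \cite{Ba}, and many bubbles were balanced against the concavity of $K$ by Wei and Yan \cite{WY}. Since $K$ cannot be altered, our bubbles must hold each other in place along $E$. This is achieved by a self-similar chain whose members lie alternately on the two sides of the origin. Towers placed on the chain then produce the optimal growth.

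Section \ref{S2} contains the balance laws. Theorems \ref{A}(i) and \ref{B} are proved in Section \ref{S3}. Section \ref{S4} gives the reduction, and Section \ref{S5} proves Theorems \ref{C} and \ref{A}(ii).

\section{Preliminaries}\label{S2}

We write $a\sim b$ if $a/b$ lies between two positive constants. Put $\jy=(1+|y|^2)^{1/2}$, $\check f(y)=f(-y)$, and
$$U(y)=\jy^{-N},\qquad U_{x,\la}=\la^{-N/2}U\big((\cdot-x)/\la\big),\qquad If=c_0|\cdot|^{-N}*f,$$
where $c_0$ is chosen so that $I(U^p)=U$. Constant factors in the equation are absorbed by multiplying $u$ by a constant. The inequality $|x-y|^{-N}U(y)\le CU(x)(|x-y|^{-N}+U(y))$ gives
\begin{equation}\label{pot}
I(\jy^\sigma U^p)\le CU,\qquad I(U\one_{B_R})\le CR^{2\sigma}U\quad(R\ge1).
\end{equation}
If $f$ is odd and $0\le a\le1$, then
\begin{equation}\label{odd}
|If(x)|\le C\langle x\rangle^{-a}I(\jy^a|f|)(x),
\end{equation}
because $\big||x-y|^{-N}-|x+y|^{-N}\big|\le C\frac{|x||y|}{|x|^2+|y|^2}\big(|x-y|^{-N}+|x+y|^{-N}\big)$.

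We first pass to an integral equation, following \cite{JX,JY}.

\begin{lemma}\label{rep}
A local solution, multiplied by a constant, satisfies for some $\tau>0$
$$u\in L^p(B_\tau),\qquad u=I(Ku^p\one_{B_\tau})+h\quad\text{in }B_\tau\setminus\{0\},$$
where $h$ is smooth and positive in $B_\tau$.
\end{lemma}

\begin{proof}
Let $\sigma<1$; the case $\sigma=1$ is the same, with balls in place of half balls. Decrease $\rho$, so that $\mathcal U\ge c>0$ on the curved boundary. Let
$$G(X,y)=c_{n,\sigma}\big(|X-y|^{-N}-(\rho/|y|)^N|X-\rho^2y/|y|^2|^{-N}\big)$$
be the Green function of the half ball, and let $f=Ku^p$. The minimum principle holds for supersolutions that are bounded below and have one singular boundary point \cite[Lemma 2.5]{DY}. It gives $\mathcal U-G(f\one_{\{|y|>\epsilon\}})\ge c$ for each $\epsilon>0$. Hence $f\in L^1$, and $\mathcal U-Gf\ge c$ solves the homogeneous problem away from $0$.

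By the B\^ocher theorem of \cite{JLX}, $\mathcal U-Gf=a|X|^{-N}+\mathcal U_0$, where $a\ge0$ and $\mathcal U_0$ is a regular solution, with smooth trace. Since $u\in L^p$ and $Np>n$, we have $a=0$. Finally, the regular part of $G(f\one_{B_\tau})$ is less than $c/2$ in absolute value for small $\tau$.
\end{proof}

Let
$$Z_0=\frac N2\,\frac{|y|^2-1}{|y|^2+1}\,U,\qquad Z_k=\frac{Ny_k}{1+|y|^2}\,U\quad(1\le k\le n)$$
be the derivatives of $U_{x,\la}$ in $\la$ and $x_k$ at $(0,1)$. Multiplying $Z_k$ by a radial cut-off and a constant, we get $Y_k\in C_c^\infty(B_1)$ with $\int Y_kZ_l=\delta_{kl}$.

Let $\cX$ be the space with norm $\sup|\phi|/U$. The operator $T\phi=I(pU^{p-1}\phi)$ is compact on $\cX$, since stereographic projection turns it into a multiple of the Riesz potential on $L^\infty(\mathbb S^n)$. The kernel of $1-T$ is spanned by $Z_0,\dots,Z_n$ \cite{BE,DDS}. Consequently
$$\cL(\phi,c)=\Big(\phi-T\phi-\sum_lc_lIY_l,\ \Big(\int\phi Y_l\Big)_l\Big)$$
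is an isomorphism of $\cX\times\R^{n+1}$. Indeed, it has index zero. For an element of its kernel, testing with $U^{p-1}Z_k$ gives $c=0$, and then $\phi=0$.

\begin{lemma}\label{dual}
Suppose $I(|V-pU^{p-1}|U)\le\eta U$ with $\eta$ small. For $0\le k\le n$ there are $\tZ_k$ and $\psi_k=V\tZ_k+\sum_lc_lY_l$ such that
$$\tZ_k=I\psi_k,\qquad\int\tZ_kY_l=\delta_{kl},\qquad|c_l|\le C\eta,\qquad|\tZ_k-Z_k|\le C\eta U .$$
If $V$ is even and $k\ge1$, then $\tZ_k$ and $\psi_k$ are odd, and $|\tZ_k-Z_k|\le C\eta U/\jy$.
\end{lemma}

\begin{proof}
With $V_1=V-pU^{p-1}$ and $\tZ_k=Z_k+\phi$, we need $\cL(\phi,c)=(I(V_1(Z_k+\phi)),0)$. This is solved by a Neumann series.

For the last claim, use the space $\cX_1$ of odd functions with norm $\sup\jy|\phi|/U$. By \eqref{odd}, the map $\phi\mapsto I(V_1\phi)$ has norm $O(\eta)$ on $\cX_1$. The operator $\cL^{-1}$ respects parity. By \eqref{pot} and \eqref{odd}, $T$ improves a bound $\jy^{-a}U$ for an odd function to $C\jy^{-\min\{1,a+\sigma\}}U$. Finitely many such steps show that $\cL^{-1}$ is bounded on $\cX_1\times\R^n$. So the series converges in $\cX_1$.
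\end{proof}

We now state the balance laws. Let $K\ge0$ be bounded in $C^3(\R^n)$, let $K(x_0)\ge c>0$, and put
$$\cK(y)=K(x_0+\la y)/K(x_0).$$
Given $v\ge0$ and an even function $b$ with $0\le b\le C\la^2$, put
$$\bar v=\min\{v,2U+b\},\qquad\omega=\min\{1,|v/U-1|\}.$$

\begin{proposition}\label{bal}
Suppose that
$$v=I(\cK\bar v^p+\nu)+H,\qquad\int U(\bar v^p+|\nu|)<\infty,\qquad\int(v-U)Y_l=0\quad(0\le l\le n),$$
where either $H=0$, or $H$ is bounded and $b=0$. Suppose also that $I(\omega U^p+b^{p-1}U)\le\eta U$, where $\eta\ge\la^\sigma$ is small. Then there are $\tZ_k,\psi_k$, odd for $k\ge1$, with
$$\int\tZ_kY_l=\delta_{kl},\qquad|\tZ_0-Z_0|\le C\eta U,\qquad|\tZ_k-Z_k|\le C\eta U/\jy\quad(k\ge1),$$
such that
\begin{equation}\label{law}
\int\tZ_k\nu+\int\psi_kH+\mathcal E_k=0\qquad(0\le k\le n),
\end{equation}
where $\mathcal E_0=\int\tZ_0(\cK-1)\bar v^p$ and $\mathcal E_k=\frac12\int\tZ_k(\cK-\check\cK)\bar v^p$ for $k\ge1$.

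If $b=0$, then $|\psi_0-pU^{p-1}Z_0|\le C(\eta+\omega)U^p$, and $|\psi_k|\le CU^p/\jy$ for $k\ge1$.

If $n>4$, then for positive constants $c_1,c_2$, with $K$ and its derivatives evaluated at $x_0$,
\begin{equation}\label{exp}
\begin{aligned}
\mathcal E_0&=c_1\la^2\Delta K/K+O\big(\eta^{1/2}(\la|\nabla K|+\la^2)\big),\\
\mathcal E_k&=c_2\la\,\partial_kK/K+O\big(\eta^{1/2}\la|\nabla K|+\la^3\big)\qquad(k\ge1).
\end{aligned}
\end{equation}
\end{proposition}

\begin{proof}
For $k=0$, take $w=v-U$ and $V=(\bar v^p-U^p)/w$. Then
$$w=I\big(Vw+(\cK-1)\bar v^p+\nu\big)+H.$$
For $k\ge1$, take $w=v-\check v$ and the even function $V=\frac12(\cK+\check\cK)(\bar v^p-\check{\bar v}^p)/w$. Then
$$w=I(Vw+f-\check f)+H-\check H,\qquad f=\tfrac12(\cK-\check\cK)\bar v^p+\nu .$$
Where $w=0$ we set $V=pU^{p-1}$. In both cases the mean value theorem gives $0\le V\le C(U+b)^{p-1}$ and
$$|V-pU^{p-1}|\le C\big(\omega+\check\omega+(\la|y|)^\sigma\big)U^{p-1}+Cb^{p-1}.$$
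So Lemma \ref{dual} applies with $C\eta$ in place of $\eta$. Multiply the equation for $w$ by $\psi_k$ and integrate; Fubini's theorem applies because $I|\psi_k|\le CU$. Since $\int wY_l=0$, the terms containing $w$ cancel. This leaves \eqref{law}. The bounds on $\psi_k$ follow from its definition.

For \eqref{exp}, note that $|\bar v^p-U^p|\le C(\omega U^p+b^p)$. We have $\int\omega U^{p+1}=\int U^pI(\omega U^p)\le C\eta$. As $n>4$, the Cauchy--Schwarz inequality gives $\int\jy^2\omega U^{p+1}\le C\eta^{1/2}$. Letting $|x|\to\infty$ in $I(b^{p-1}U)\le\eta U$ gives $\int Ub^{p-1}\le C\eta$, so $\int Ub^p\le C\eta\la^2$. In the terms with $b^p$ we use $|\cK-1|\le C$ and $|\cK-\check\cK|\le C\la|y|$. Thus, within the stated errors, $\tZ_k\bar v^p$ may be replaced by $Z_kU^p$. Taylor's formula now gives \eqref{exp}, with
$$c_1=\frac1{2n}\int|y|^2U^pZ_0=\frac1{n(p+1)}\int|y|^2U^{p+1},\qquad c_2=\int y_1U^pZ_1.$$
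\end{proof}

\section{Local estimates in all dimensions}\label{S3}

\noindent{\bf Proof of Theorems \ref{A}(i) and \ref{B}.}
If \eqref{est} or \eqref{univ} fails, there are $z_j\to0$ at which the ratio of the left side to the right side tends to infinity. In both cases $\Lambda_j:=u(z_j)^{-2/N}=o(|z_j|)$. We pass to subsequences freely.

\step{Step 1. Selection of a bubble.}
Let $\bar x_j$ maximize $(|z_j|/2-|x-z_j|)^{N/2}u(x)$ on $B_{|z_j|/2}(z_j)$, and put $2\mu_j=|z_j|/2-|\bar x_j-z_j|$. Then
$$u(\bar x_j)\ge u(z_j),\qquad u\le2^{N/2}u(\bar x_j)\ \text{ in }B_{\mu_j}(\bar x_j),\qquad\mu_ju(\bar x_j)^{2/N}\ge|z_j|/(4\Lambda_j).$$
Rescale $u$ about $\bar x_j$ to have value $1$ at the origin, and use Lemma \ref{rep}. The potential of the source in $B_R$ is uniformly H\"older continuous. The potential of the source outside $B_R$ is at most $1$ at the origin, so its gradient is $O(1/R)$ in $B_{R/2}$. The rescaled $h$ tends to zero. Hence the rescaled functions converge locally uniformly to a bounded solution of $w=K(0)I(w^p)+a$, with a constant $a\ge0$. Since $I(w^p)$ is finite, $a=0$. By the classification of positive solutions \cite{CLO,Li}, $K(0)^{1/(p-1)}w$ is one of the functions $U_{x,\la}$.

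The map $(x,\la)\mapsto\big(\int(\la^{N/2}U(x+\la\,\cdot)-U)Y_l\big)_l$ has an invertible derivative at its zero $(0,1)$. By degree theory we can therefore choose $x_j\in B_{|z_j|/2}(z_j)$ and $\la_j\le C\Lambda_j$ such that
$$v_j(y)=K(x_j)^{1/(p-1)}\la_j^{N/2}u(x_j+\la_jy)$$
tends to $U$ locally uniformly and satisfies $\int(v_j-U)Y_l=0$. Moreover, $v_j$ is continuous and uniformly bounded on $B_{R_j}$, where $R_j=c|z_j|/\Lambda_j\to\infty$. We now drop the index from $v_j$ and $\la_j$.

\step{Step 2. The balance laws.}
Take $0\le\chi\in C_c^\infty(B_\tau)$ equal to $1$ on $B_{\tau/2}$. Outside $B_{\tau/2}$, redefine $u$ as $I(Ku^p\one_{B_\tau})+\chi h$, keeping the original source. In the definition of $\cK$, multiply $K$ by a cut-off with values in $[0,1]$, supported in $B_{\tau/2}$ and equal to $1$ near $0$. Then, with $b=0$,
$$v=I(\cK\bar v^p+\nu)+H\quad\text{in }\R^n,\qquad\nu\ge0,$$
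where $H$ is the rescaling of $\chi h$. In $B_{R_j}$ we have $\nu=\cK(v^p-(2U)^p)_+$.

Since $\omega\to0$ locally uniformly, \eqref{pot} shows that Proposition \ref{bal} applies with $\eta\to0$. Also $\nu=0$ in $B_d$ for some $d=d_j\to\infty$, so $\tZ_0\ge cU$ on the support of $\nu$. Put $\mathsf m=\int U\nu$. Then
$$\int\tZ_0\nu\ge c\,\mathsf m,\qquad\Big|\int\tZ_k\nu\Big|\le C\mathsf m/d\quad(k\ge1).$$
Since $h(0)>0$ and $p\int U^{p-1}Z_0=\frac N2\int U^p$, dominated convergence gives $\int\psi_0H\ge c\la^{N/2}$. For $k\ge1$, oddness gives $|\int\psi_kH|\le C\la^{N/2+1}$.

Suppose $N<4$, and fix $\beta$ with $\max\{1,N/2\}<\beta<2$. We have $\cK-1=\la\nabla K(x_j)\cdot y/K(x_j)+O((\la|y|)^\beta)$, and $\jy^\beta U^{p+1}$ is integrable. By dominated convergence, \eqref{law} yields
$$\mathsf m+\la^{N/2}=o(\la|\nabla K(x_j)|),\qquad\la|\nabla K(x_j)|=o(\mathsf m+\la^{N/2}).$$
These two relations are incompatible.

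Suppose $N\ge4$. Then \eqref{law} and \eqref{exp} give
\begin{align}
c\,\mathsf m&\le-c_1\la^2\Delta K(0)/K(0)+o(\la^2+\la|\nabla K(x_j)|),\notag\\
\la|\nabla K(x_j)|&\le C(\mathsf m/d+\la^3).\label{hor}
\end{align}
It follows that $\mathsf m\le C\la^2$, that $\Delta K(0)\le0$, and that $|\nabla K(x_j)|=o(\la)=o(|x_j|)$. The last relation forces $\nabla K(0)=0$ and $\det\nabla^2K(0)=0$. This proves Theorem \ref{A}(i).

\step{Step 3. For $N\ge4$ one may take $d=\epsilon\min\{R_j,\la^{-2/N}\}$, with a fixed small $\epsilon>0$.}
Otherwise $w=v-U$ satisfies $w(z)>U(z)$ at some $z\in B_d$, and $|z|\to\infty$. Let $z'$ maximize $(|z|/2-|y-z|)^Nw(y)$ on $B_{|z|/2}(z)$. Put $W=w(z')$ and $2\varrho=|z|/2-|z'-z|$. Then
$$c|z|^{-N}\le W\le C,\qquad W\varrho^N\ge c,\qquad U+v\le CW\ \text{ in }B_\varrho(z').$$
Since $\la^2\le\epsilon^N|z|^{-N}$, we also have
$$\mathsf m+\|H\|_\infty\le C\epsilon^NW,\qquad\int_{B_{2|z|}}\nu\le C|z|^N\mathsf m\le C\epsilon^N.$$

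Evaluate $w=I(\cK\bar v^p-U^p)+H+I\nu$ at $z'$. The first term is $O(\eta W)$. The part of $\nu$ outside $B_{2|z|}$ contributes at most $C\mathsf m$. The part in $B_{2|z|}\setminus B_\varrho(z')$ contributes at most $C\epsilon^N\varrho^{-N}\le C\epsilon^NW$. For the part in $B_\varrho(z')$, use $\|If\|_\infty\le C\|f\|_\infty^{N/n}\|f\|_1^{2\sigma/n}$; it contributes at most $CW(\epsilon^NW)^{2\sigma/n}$. Altogether
$$W\le C(\eta+\epsilon^N+\epsilon^{2\sigma N/n})W,$$
which is false for small $\epsilon$ and large $j$.

\step{Step 4. Conclusion.}
By Step 3 and \eqref{hor},
$$g(|z_j|)\le|\nabla K(x_j)|\le C\big(\Lambda_j^{1+2/N}+\Lambda_j^2/|z_j|\big).$$
If \eqref{univ} fails along $z_j$, the right side is $o(g(|z_j|))$, a contradiction. For the last assertion of Theorem \ref{B}, note that $\ell N^2/(2N+4)\ge(\ell+1)N/4$ exactly when $\ell\ge(N+2)/(N-2)$.\hfill$\square$

\section{A reduction with infinitely many bubbles}\label{S4}

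From now on $N>4$, so $1<p<2$, and $\Delta K(0)<0$. We normalize $K(0)=1$. We modify $K$ outside a neighborhood of $0$ so that it is bounded in $C^3(\R^n)$ and $\inf K>0$.

Consider a countable family of bubbles $U_i=U_{x_i,\la_i}$ with $x_i\to0$. Put $\iota=\sigma/N$ and
$$D_{ij}^2=\la_i^2+\la_j^2+|x_i-x_j|^2,\quad\ep_{ij}=\Big(\frac{\la_i\la_j}{D_{ij}^2}\Big)^{\frac N2},\quad a_i=\la_i^{\iota/2},\quad\Theta_i=1+\sum_{j\ne i}\Big(\frac{\la_j}{D_{ij}}\Big)^{2\sigma}.$$
Call the family \emph{admissible} if, for all $i$,
\begin{equation}\label{adm}
\sum_{j\ne i}\ep_{ij}\le C_0\la_i^2,\qquad|\nabla K(x_i)|\le C_0\la_i,\qquad|x_i|+\sum_ja_j\le\epsilon .
\end{equation}
Here $C_0$ is fixed, and $\epsilon$ is small in terms of $C_0$, $K$, $n$ and $\sigma$. Let $\kappa_i=K(x_i)^{-1/(p-1)}$ and $Y_{ik}=\la_i^{-Np/2}Y_k((\cdot-x_i)/\la_i)$.

\begin{proposition}\label{red}
For every admissible family there are a function $u\ge\frac12\sum U_i$, continuous away from $0$, and numbers $c_{ik}$ such that
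\begin{equation}\label{proj}
u=I\Big(Ku^p+\sum_{i,k}c_{ik}Y_{ik}\Big).
\end{equation}
There are constants $A,A'>0$ and nonzero multiples $\cV_i$ of $c_{i0}$ and $\cH_i$ of $(c_{i1},\dots,c_{in})$ with the following property. For any $i$ and any $\theta>0$ with $\Theta_i\theta^{2\sigma}\le\epsilon$, put
$$\tau=\Theta_i^{1/2}\theta^\sigma+a_i^{1/2}+|x_i|,\qquad\tau_j=\tau+|x_j|+a_j/\theta.$$
Then
\begin{align}
\cV_i&=\sum_{j\ne i}\ep_{ij}\Big(1-\frac{2\la_i^2}{D_{ij}^2}\Big)-A\la_i^2+O\Big(\tau\la_i^2+\sum_{j\ne i}\tau_j\ep_{ij}\Big),\label{V}\\
\cH_i&=\sum_{j\ne i}\ep_{ij}\frac{x_j-x_i}{D_{ij}^2}+A'\nabla K(x_i)+O\Big(\la_i^2+\tau|\nabla K(x_i)|+\sum_{j\ne i}\frac{\tau_j\ep_{ij}}{D_{ij}}\Big).\label{H}
\end{align}
On any set of admissible families for which $a_i$ has a summable majorant and $x_i\to0$ uniformly, $\cV_i$ and $\cH_i$ are continuous in the product topology.
\end{proposition}

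\begin{proof}
{\it Step 1. Interaction estimates.}
A M\"obius transformation takes $(U_i,U_j)$ to $(U,U_{0,\mu})$ with $\mu\ge1$ and $\mu+\mu^{-1}=D_{ij}^2/(\la_i\la_j)$. In this position $U_j\le C\ep_{ij}$ and $U^{p-\iota}=\jy^\sigma U^p$. Conformal covariance and \eqref{pot} therefore give
$$\int U_i^pU_j\le C\ep_{ij},\qquad I(U_i^{p-\iota}U_j^\iota)\le C\ep_{ij}^\iota U_i\le Ca_i^2a_j^2U_i,$$
where we used $\ep_{ij}\le C_0\la_i\la_j$. With $\Pi_i=\sum_{j\ne i}U_i^{p-\iota}U_j^\iota$, we obtain
\begin{equation}\label{Pi}
I\big(\Pi_i+|x-x_i|^\sigma U_i^p\big)\le Ca_i^2U_i .
\end{equation}
If $u_i\sim U_i$, subadditivity of the power $p-1$ gives, for any set of indices,
\begin{equation}\label{cross}
0\le\Big(\sum u_i\Big)^p-\sum u_i^p\le\sum_{i\ne j}u_iu_j^{p-1}\le C\sum\Pi_i .
\end{equation}

By conformal covariance, $\int U_iU_j^p$ is a function of $D_{ij}^2/(\la_i\la_j)$ alone. Let $m_0=\int U^p$. Differentiation under the integral gives $\mu\partial_\mu\int U^pU_{0,\mu}=-\frac N2m_0\mu^{-N/2}(1+O(\mu^{-\sigma}))$. Hence, for a derivative $\partial$ in $x_i$ or $\la_i$,
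\begin{equation}\label{der}
\partial\int U_iU_j^p=m_0(1+O(a_i))\,\partial\ep_{ij}.
\end{equation}

\step{Step 2. Construction of $u$.}
We seek $u=\sum u_i$ with $u_i=\kappa_iU_i+\phi_i$, where $\phi$ lies in the unit ball of the norm $\sup_i\sup|\phi_i|/(a_iU_i)$. Put $R=u^p-\sum u_i^p$ and $\chi_i=\Pi_i/\sum_j\Pi_j$. We solve the system
$$u_i=I\Big(Ku_i^p+K\chi_iR+\sum_kc_{ik}Y_{ik}\Big),\qquad\int(u-\kappa_iU_i)Y_{ik}=0 .$$
In the variables of the $i$-th bubble, this says that $\cL(\phi_i,c_i)$ equals
$$\Big(I\big(Ku_i^p-\kappa_iU_i^p-pU_i^{p-1}\phi_i+K\chi_iR\big),\ \Big(-\sum_{j\ne i}\int u_jY_{ik}\Big)_k\Big).$$
By \eqref{cross}, $\chi_iR\le C\Pi_i$. So this expression is $O(a_i^2)$ in $\cX\times\R^{n+1}$, by \eqref{Pi} and \eqref{adm}. Its Lipschitz constant in $\phi$ is also $O(a_i^2)$. For the term with $R$, this follows from $\partial R/\partial u_j\ge0$ and $\sum u_j\,\partial R/\partial u_j=pR$. The contraction principle gives a solution, with $|c_{ik}|\le Ca_i^2$. Summing over $i$ gives \eqref{proj}. Its source is locally bounded away from $0$, so $u$ is continuous there.

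Suppose the parameters converge as in the last assertion. The terms of $\Pi_i$ with large $j$ have uniformly small potentials. Also $\cL^{-1}$ preserves bounded pointwise convergence, because $T$ turns it into norm convergence. By dominated convergence, each Picard iterate converges locally uniformly away from $0$, together with its multipliers. The contraction is uniform, so each $c_{ik}$ is continuous.

\step{Step 3. The source seen by one bubble.}
Fix $i$. Pass to $y=(x-x_i)/\la_i$, rescaling all functions conformally, so that $U_i=U$. Let $v=u/\kappa_i$ and $v_j=u_j/\kappa_i$. For $j\ne i$ put
$$\ep_j=\ep_{ij},\qquad d_j=D_{ij}/\la_i,\qquad\Omega_j=\{\jy<\theta d_j\}.$$
On $\{\jy<d_j/4\}$ we have $U_j\sim\ep_j$ and $|\nabla U_j^p|+|\nabla Y_{jk}|\le C\ep_j^p/d_j$. Let $b=C_1\sum_{j\neq i}\ep_j\one_{\Omega_j}$, with $C_1$ so large that $\sum_{j\ne i}v_j\one_{\Omega_j}\le b/2$. Then $b\le C\la_i^2$.

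Note that $\ep_j^{p-1}d_j^{2\sigma}=(\la_j/D_{ij})^{2\sigma}\le1$. By \eqref{pot}, $I(b^{p-1}U)\le C\Theta_i\theta^{2\sigma}U$. Also $\omega U^p\le C(a_iU^p+\Pi_i)$. So Proposition \ref{bal} applies with $H=0$, $\eta=C(a_i+\Theta_i\theta^{2\sigma})$, and
$$\nu=\cK(v^p-M^p)_++\kappa_i^{-1}\sum_{j,k}c_{jk}Y_{jk},\qquad M=2U+b.$$

At a point $y$, let $\mathcal J=\{j\ne i:y\notin\Omega_j\}$ and $S=\sum_{\mathcal J}v_j$. Then $0\le v-S\le\frac34M$ and $M\le C\sum_{l\notin\mathcal J}U_l$. Treating the cases $S\le M/4$ and $S>M/4$ separately, we find
$$|(v^p-M^p)_+-S^p|\le CS^{p-1}\min\{S,M\}\le C\sum_{j,l\in\mathcal J}v_j^{p-1}\min\{v_l,M\}\le C\sum_{\mathcal J}\Pi_j .$$
The terms with $j\ne l$ are covered by \eqref{cross}, and those with $j=l$ are at most $v_j^{p-\iota}M^\iota$. Using \eqref{cross} once more, we obtain
$$\nu=\kappa_i^{-1}\sum_kc_{ik}Y_k+\sum_{j\ne i}\big(f_j+f_j'\big)\one_{\Omega_j^c},$$
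where
$$f_j=\kappa_i^{-1}\Big(\kappa_jU_j^p+\sum_kc_{jk}Y_{jk}\Big),\qquad|f_j'|\le C\big(\Pi_j+(a_j+|x-x_j|^\sigma)U_j^p\big).$$

\step{Step 4. The reduced equations.}
By \eqref{Pi}, $\int U|f_j'|=\int U^pI|f_j'|\le Ca_j\ep_j$. Hence $\int_{\Omega_j^c}U\jy^{-1}|f_j'|\le Ca_j\ep_j/(\theta d_j)$. If $f$ is $U_j^p$ or $Y_{jk}$, the bounds at the start of Step 3 give
\begin{gather*}
\int U|f|\le C\ep_j,\qquad\int_{\Omega_j}U|f|\le C\theta^{2\sigma}\ep_j,\\
\int\frac U{\jy}|f-\check f|\le\frac{C\ep_j}{d_j},\qquad\int_{\Omega_j}\frac U{\jy}|f-\check f|\le\frac{C\theta^{2\sigma}\ep_j}{d_j}.
\end{gather*}
The sets $\Omega_j$ are symmetric, $\tZ_k$ is odd for $k\ge1$, and $\kappa_j/\kappa_i=1+O(|x_i|+|x_j|)$. Therefore
$$\int\tZ_k\nu=\frac{c_{ik}}{\kappa_i}+\sum_{j\ne i}\int Z_kU_j^p+
\begin{cases}O(\sum\tau_j\ep_j),&k=0,\\O(\sum\tau_j\ep_j/d_j),&k\ge1.\end{cases}$$
Insert this into \eqref{law}, and use \eqref{exp} and \eqref{der}. We get \eqref{V} and \eqref{H} with
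$$\cV_i=-\frac{2c_{i0}}{Nm_0\kappa_i},\quad\cH_i=-\frac{(c_{ik})_{k\ge1}}{Nm_0\kappa_i\la_i},\quad A=-\frac{2c_1\Delta K(0)}{Nm_0},\quad A'=\frac{c_2}{Nm_0}.$$
\end{proof}

Suppose that $\la_i<|x_i|$ for all $i$, and that $\cV_i=0$ and $\cH_i=0$ for all but finitely many $i$. Then the source $f$ in \eqref{proj} equals $Ku^p$ near $0$, and a constant multiple of $u$ is a local solution. For $\sigma<1$, its extension is a multiple of $\int|X-(y,0)|^{-N}f(y)\,dy$. It remains to find such families.

\section{Large singular solutions at degenerate critical points}\label{S5}

Assume \eqref{bad}. Let $\pi$ and $\pi^\perp$ be the orthogonal projections onto $E$ and $E^\perp$. The map $x\mapsto(\pi x,\pi^\perp\nabla K(x))$ is a local diffeomorphism at $0$; call its inverse $X(z,\varsigma)$. Then $\hK(z)=K(X(z,0))$. Since $\pi\nabla^2K(0)=0$,
\begin{equation}\label{split}
\begin{aligned}
X(z,\varsigma)-X(z',\varsigma')&=z-z'+O\big((|z|+|z'|)|z-z'|+|\varsigma|+|\varsigma'|\big),\\
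\pi\nabla K(X(z,\varsigma))&=\nabla\hK(z)+O\big((|z|+|\varsigma|)|\varsigma|\big).
\end{aligned}
\end{equation}
We use the exponents
$$s=\frac N{N-4},\qquad\alpha_0=\frac N{N-2},\qquad\mu=\frac{N\alpha_0}2 .$$
Since $N>4$, we have $(N+1)/2<\mu<N$.

\medskip
\noindent{\bf Proof of Theorem \ref{C}.}
Put $\ell=m-1$, so that $\ell>2\alpha_0-1$. Fix a unit vector $e\in E$, with $\nabla P(e)\ne0$ if $m<\infty$.

\step{Step 1. A balanced chain.}
The model chain has centers $(-q)^je$ and scales $\Lambda q^{\alpha_0j}$, where $0<q<1$. For $k\in\Z\setminus\{0\}$ put
$$b_k=\frac1{1-(-q)^k},\qquad w_k=q^{\mu k}|b_k|^N,\qquad w=\sum_{k\ne0}w_k .$$
To leading order, the interaction of the bubbles $j$ and $j+k$ is $\Lambda^Nq^{2\alpha_0j}w_k$. For $k\ge1$ we have $w_k\sim q^{\mu k}$ and $w_{-k}\sim q^{(N-\mu)k}$. The force on a bubble is proportional to
$$\Phi(q)=\sum_{k\ne0}w_kb_k=\sum_{k\ge1}\frac{q^{\mu k}-(-1)^kq^{(N+1-\mu)k}}{(1-(-q)^k)^{N+1}} .$$
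For small $q$ the first term dominates, and $\Phi>0$. As $q\to1$, the odd terms add up to $O((1-q)^{-1})$. The even terms are negative, and the term $k=2$ is below $-c(1-q)^{-N}$. So $\Phi(q)\to-\infty$. Fix $q$ with $\Phi(q)=0$, and define $\Lambda$ by $\Lambda^{N-2}w=A$. Write $r_j=q^j$.

\step{Step 2. The linearized chain.}
For $\by_j=(t_j,\zeta_j)\in\R\times E$ put
\begin{equation}\label{trunk}
z_{j0}=(-q)^j(e+\zeta_j),\qquad\la_{j0}=\Lambda r_j^{\alpha_0}(1+t_j)^{2/N}.
\end{equation}
Then $z_{j0}-z_{j+k,0}=(-q)^je_{jk}/b_k$, where $e_{jk}=e+b_k\zeta_j+(1-b_k)\zeta_{j+k}$. After division by $\Lambda^Nr_j^{2\alpha_0}(1+t_j)$, the main parts of $\cV$ and $-(-q)^j\pi\cH$ at the $j$-th bubble are
\begin{equation}\label{model}
\sum_{k\ne0}\frac{w_k(1+t_{j+k})}{|e_{jk}|^N}-w(1+t_j)^{\frac4N-1},\qquad\sum_{k\ne0}\frac{w_kb_k(1+t_{j+k})\,e_{jk}}{|e_{jk}|^{N+2}} .
\end{equation}
Both vanish at $\by=0$. Their linearization there is a convolution operator $\mathsf L$ on sequences indexed by $\Z$.

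Put $S_a(\xi)=\sum_{k\ne0}w_kb_k^a\xi^k$ for $a=0,1,2$, and $Q=S_2(1)+S_1-S_2$. These functions are holomorphic for $q^{N-\mu}<|\xi|<q^{-\mu}$. On sequences $\by_j=\xi^j(t,\zeta)$, the operator $\mathsf L$ acts by the symbol
$$(t,\zeta)\mapsto\Big(\big(S_0+(1-\tfrac4N)w\big)t-N(S_0-S_1)\,\zeta\cdot e,\ \ S_1te+Q\big(\zeta-(N+2)(\zeta\cdot e)e\big)\Big).$$
Its determinant is $Q^{\dim E-1}\mathcal D$, where
$$\mathcal D=-(N+1)\big(S_0+(1-\tfrac4N)w\big)Q+NS_1(S_0-S_1).$$

We claim that the determinant is not identically zero. The terms of $S_a$ with $k<0$ form a bounded holomorphic function on $|\xi|\ge1$. By the binomial series, the terms with $k>0$ add up to
$$\sum_{l\ge0}\binom{N+a+l-1}{l}\frac{(-q)^lq^\mu\xi}{1-(-q)^lq^\mu\xi},$$
which is meromorphic in $\mathbb C$ with real poles. Take $q^\mu\xi=\sqrt{-1}\,q^{-M}$, with integers $M\to\infty$. The fraction is $-1+O(q^{M-l})$ for $l\le M$, and $O(q^{l-M})$ for $l>M$. Hence $S_a=-(1+o(1))M^{N+a}/\Gamma(N+a+1)$. It follows that $Q/M^{N+2}\to1/\Gamma(N+3)$ and
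$$\frac{\mathcal D}{M^{2N+2}}\to\frac{N+1}{\Gamma(N+1)\Gamma(N+3)}-\frac N{\Gamma(N+2)^2}=\frac1{(N+2)\Gamma(N+2)^2}\ne0 .$$
This proves the claim.

Thus, for every sufficiently small $\delta>0$, the symbol is invertible on the circle $|\xi|=q^\delta$. The Laurent coefficients of its inverse define a bounded inverse of $\mathsf L$ for the norm $\|\by\|=\sup_{j\in\Z}r_j^{-\delta}|\by_j|$.

\step{Step 3. Towers on the chain.}
We will choose $\delta$ small, and then $J$ large. Below, $c$ denotes small positive exponents independent of $\delta$ and $J$, and constants are independent of $J$.

The bubbles are indexed by $(j,k)$ with $j\ge J$ and $0\le k\le L_j$. For $j<2J$ we take $L_j=0$; these finitely many bubbles will not be balanced. For $j\ge2J$, we take $L_j$ to be a fixed integer $L$ in part (i), and an arbitrary integer in part (ii). Put $G_j=A'\nabla P((-q)^je)$ if $m<\infty$, and $G_j=0$ otherwise.

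Take $\by$ with $\|\by\|\le1$, and define $z_{j0},\la_{j0}$ by \eqref{trunk}. The entries $\by_j$ with $j<J$ are auxiliary. Fix $j$, drop it from the notation, and put $D_0=r$, $T_0=\la_0^2/r$. For $1\le k\le L_j$, take parameters $\vartheta_k\in[1/2,2]$ and $f_k\in E$ with $|f_k|\le1/2$. Recursively set
$$T_k=\max\{\la_{k-1}^{2s-1},|G|\},\qquad F_k=(L_j-k+1)G+T_kf_k,$$
and define $z_k\in E$, $\la_k$, and $D_k=(\la_{k-1}^2+|z_k-z_{k-1}|^2)^{1/2}$ by
\begin{equation}\label{link}
\Big(\frac{\la_{k-1}\la_k}{D_k^2}\Big)^{N/2}=\vartheta_kA\la_k^2,\qquad\vartheta_kA\la_k^2\,\frac{z_k-z_{k-1}}{D_k^2}=F_k .
\end{equation}
The first equation gives $\la_k=(\vartheta_kA)^{2/(N-4)}(D_k^2/\la_{k-1})^s$. The second then prescribes $D_k^{4s-2}(z_k-z_{k-1})$. So there is a unique solution, it depends continuously on the parameters, and
\begin{equation}\label{T}
\la_k^2/D_k\sim\la_{k-1}^{-2s}D_k^{4s-1}\sim\max\{\la_{k-1}^{2s-1},|F_k|\}\sim T_k .
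\end{equation}
Finally put $x_k=X(z_k,\varsigma_k)$, where $\varsigma_k=|\log r|\,T_k\hat\varsigma_k$, with parameters $\hat\varsigma_k\in E^\perp$, $|\hat\varsigma_k|\le1$. For $j<2J$ we take $\hat\varsigma_0=0$.

We claim that, for $k\ge1$,
\begin{equation}\label{mono}
\la_k\le r^{ck}\la_{k-1},\qquad D_k\le r^cD_{k-1},\qquad\sum_{l\ge k}T_l\le CT_k,\qquad T_1\le r^cT_0 .
\end{equation}
In part (ii), $G=0$. So $D_k\sim\la_{k-1}$ and $\la_k\sim\la_{k-1}^s$, and the claim holds with constants independent of $L_j$.

In part (i), \eqref{link} and \eqref{T} give $\la_k\sim r^{\alpha_k}$, $D_k\sim r^{\beta_k}$ and $T_k\sim r^{\gamma_k}$, where
$$\gamma_k=\min\{(2s-1)\alpha_{k-1},\ell\},\qquad\alpha_k=\frac{N(2\gamma_k+\alpha_{k-1})}{3N+4},\qquad2\beta_k=\alpha_{k-1}+\frac{\alpha_k}s .$$
Let $\alpha_\infty=\ell N/(N+2)$. By hypothesis $\alpha_0<\alpha_\infty$. If $\alpha_{k-1}<\alpha_\infty$, then $\gamma_k>\frac{N+2}N\alpha_{k-1}$, and therefore $\alpha_{k-1}<\alpha_k<\alpha_\infty$. It follows that $\beta_k$ is strictly increasing, that $\beta_1>1$, and that $\gamma_1>2\alpha_0-1$. This proves \eqref{mono}. Passing to the limit in the recursion also gives
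\begin{equation}\label{lim}
\alpha_k\uparrow\alpha_\infty .
\end{equation}

\step{Step 4. The reduced equations for these families.}
We have $|\varsigma_k|\le r^c\la_k$. By \eqref{split} and \eqref{mono}, two bubbles $k<l$ of the same tower satisfy
$$D_{kl}=(1+O(r^c))D_{k+1},\qquad\ep_{kl}\sim\la_l^2\Big(\frac{\la_l}{\la_{k+1}}\Big)^{\frac{N-4}2}=\la_{k+1}^2\Big(\frac{\la_l}{\la_{k+1}}\Big)^{\frac N2}.$$
For $i=(j,k)$ and $i'=(j',k')$ with $j'\ne j$,
$$D_{ii'}\sim\max\{r_j,r_{j'}\},\qquad\ep_{ii'}\sim w_{j'-j}\,\la_{jk}^2\Big(\frac{\la_{jk}}{\la_{j0}}\Big)^{\frac{N-4}2}\Big(\frac{\la_{j'k'}}{\la_{j'0}}\Big)^{\frac N2}.$$
Moreover,
$$|\nabla\hK(z_0)|\le Cr^cT_0,\qquad A'\nabla\hK(z_k)=G+O(r^\delta T_k)\quad(k\ge1).$$
For $m<\infty$, the second estimate follows from $|z_k-(-q)^je|\le Cr^{1+\delta}$ and $T_k\ge|G|\sim r^\ell$. For $m=\infty$, either $\hK$ is constant, or it is flat and $T_k$ is bounded below by a fixed power of $r$. These estimates show that our families are admissible for large $J$, and that $\Theta_{(j,k)}\le k+C$.

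Apply Proposition \ref{red} at $i=(j,k)$, $j\ge2J$, with $\theta=r^{c'(k+1)}$, where $c'>0$ is small compared with the exponents $c$ above.

First let $k\ge1$. The bubbles other than $(j,k\pm1)$ contribute $O(r^{ck}\la_k^2)$ to $\sum\ep_{ii'}$, and $O(r^{ck}T_k)$ to $\sum\ep_{ii'}/D_{ii'}$. For $i'=(j,k\pm1)$ we have $a_{i'}\le r^{ck}$. So \eqref{V}, \eqref{H} and \eqref{link} give
$$\cV_{jk}=A\la_k^2\big(\vartheta_k-1+O(r^c)\big),\qquad\pi\cH_{jk}=-F_k+F_{k+1}+G+O(r^\delta T_k),$$
with $F_{L_j+1}=0$. Summing the second identity, we obtain
\begin{equation}\label{tower}
\vartheta_k-\frac{\cV_{jk}}{A\la_k^2}=1+O(r^c),\qquad f_k+\frac1{T_k}\sum_{l\ge k}\pi\cH_{jl}=O(r^\delta).
\end{equation}

Now let $k=0$. For $c<N-\mu$ we have $\sum_{j'}w_{j'-j}\max\{r_j,r_{j'}\}^c\le Cr_j^c$. Hence the towers, the term $\pi\nabla K$, and the errors in \eqref{V}, \eqref{H} and \eqref{split} change the normalized expressions \eqref{model} by $O(r_j^c)$. The absent indices $j'<J$ contribute $O(q^{(N-\mu)(j-J)})=O(r_j^c)$ to the constant and linear parts of \eqref{model}, since $j\ge2J$. The nonlinear part is $O(r_j^{2\delta})$. Fix $\delta$ as in Step 2, with $2\delta\le c$. Then
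\begin{equation}\label{chain}
\frac{(\cV_{j0},\,-(-q)^j\pi\cH_{j0})}{\Lambda^Nr_j^{2\alpha_0}(1+t_j)}=(\mathsf L\by)_j+\mathcal R_j,\qquad|\mathcal R_j|\le Cr_j^{2\delta}.
\end{equation}

Finally, for every $k\ge0$ we have $\pi^\perp\cH_{jk}=A'\varsigma_k+O(T_k)$. That is,
\begin{equation}\label{perp}
\hat\varsigma_k-\frac{\pi^\perp\cH_{jk}}{A'|\log r|\,T_k}=O(|\log r|^{-1}).
\end{equation}

\step{Step 5. A fixed point.}
The parameters $(\by,\vartheta,f,\hat\varsigma)$ range over a countable product of compact convex sets. Set $\mathcal R_j=0$ for $j<2J$. Send $\by$ to $-\mathsf L^{-1}\mathcal R$, and send $\vartheta_k$, $f_k$, $\hat\varsigma_k$ to the left sides of \eqref{tower} and \eqref{perp}.

Since $\|\mathcal R\|\le Cq^{2\delta J}$, this map takes the product into itself for large $J$. It is continuous in the product topology, by Proposition \ref{red} and dominated convergence. The Schauder--Tychonoff theorem gives a fixed point. There $\cV_{jk}=0$ and $\cH_{jk}=0$ for all $j\ge2J$, by \eqref{tower}--\eqref{perp}. We obtain a local solution with
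$$u(x_{jL_j})\ge C^{-1}\la_{jL_j}^{-N/2},\qquad r_j/2\le|x_{jL_j}|\le2r_j .$$

\step{Step 6. Conclusion.}
In part (i) this gives $\gamma_*(K)\ge N\alpha_L/2$ for every $L$, and \eqref{lim} gives the stated lower bound. If $m<\infty$ and $\nabla P\ne0$ on $E\setminus\{0\}$, then \eqref{split} gives $|\nabla K(x)|\ge C^{-1}|x|^\ell$, and Theorem \ref{B} gives equality. If $\dim E=1$, either this case applies or both sides are infinite.

In part (ii), $\la_{jL_j}\le r_j^{cL_j}$ with $c$ independent of the heights. It suffices to choose $L_j$ so large that $r_j^{-cL_jN/2}\ge j\max_{[r_j/2,2r_j]}\varphi$.\hfill$\square$

\medskip
\noindent{\bf Proof of Theorem \ref{A}(ii).}
Since $\alpha_0>1$, the solutions just constructed violate \eqref{est}. The only remaining case is $m=3$ and $4<N\le6$, so that $s\ge3$. Here the cubic term is not negligible, and we balance it against the attraction of the preceding bubble.

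\step{Step 1. The model chain.}
Let $e$ minimize the cubic form $P$ on the unit sphere of $E$. Then $A'\nabla P(e)=-\varkappa e$ with $\varkappa>0$. We choose $r_j,\bar\la_j>0$ with
$$\big(\bar\la_j\bar\la_{j+1}/r_j^2\big)^{N/2}=A\bar\la_{j+1}^2=\varkappa r_jr_{j+1}^2 .$$
For $(\log\bar\la_j,\log r_j)$ this is an affine recursion with matrix
$$\begin{pmatrix}-s&2s\\-s&2s-\frac12\end{pmatrix}.$$
Its characteristic polynomial $\xi^2-(s-\frac12)\xi+\frac s2$ is positive at $0$, and nonpositive at $1$ and at $\frac32$. So one eigenvalue lies in $(0,1]$, and the other is some $\varrho\ge\frac32$, with eigenvector $(1+\frac1{2\varrho},1)$. Hence there is a solution with
$$\log r_j=-\varrho^j+O(j),\qquad\log\bar\la_j=-\big(1+\tfrac1{2\varrho}\big)\varrho^j+O(j).$$

\step{Step 2. The reduced equations.}
For $j\ge J$ take $\by_j=(t_j,\zeta_j)$ with $|\by_j|\le r_j^\delta$. Take $\varsigma_j\in E^\perp$ with $|\varsigma_j|\le|\log r_j|r_j^2$ and $\varsigma_J=0$. Put
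$$x_j=X(r_j(e+\zeta_j),\varsigma_j),\qquad\la_j=\bar\la_j(1+t_j)^{2/N}.$$
For $j<l$ we have $D_{jl}\sim r_j$ and $\ep_{jl}\sim\la_l^2(\la_l/\la_{j+1})^{(N-4)/2}$. Also $|\nabla K(x_j)|\le C|\log r_j|r_j^2\le\la_j$. So the family is admissible for large $J$, and $\Theta_j\le C$.

At the bubble $j+1$, all bubbles other than the $j$-th contribute $O(r_j^c\la_{j+1}^2)$ to the sum of the interactions $\ep$, and $O(r_j^cr_{j+1}^2)$ to the sum of the quotients $\ep/D$. Apply Proposition \ref{red} with $\theta=r_j^{c'}$ and $c'$ small. For small $\delta$ we obtain
$$\Big(\frac{\cV_{j+1}}{A\bar\la_{j+1}^2},\frac{\pi\cH_{j+1}}{\varkappa r_{j+1}^2}\Big)=\mathsf B\by_j+O\big(|\by_j|^2+|\by_{j+1}|+r_j^c\big)=\mathsf B\by_j+o(r_j^\delta)$$
and $\pi^\perp\cH_{j+1}=A'\varsigma_{j+1}+O(r_{j+1}^2)$. Here
$$\mathsf B(t,\zeta)=\big(t-N\zeta\cdot e,\ te+\zeta-(N+2)(\zeta\cdot e)e\big)$$
is an invertible map of $\R\times E$.

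\step{Step 3. A fixed point.}
Send $\by_j$ to $\by_j$ minus $\mathsf B^{-1}$ of the normalized pair above, and send $\varsigma_{j+1}$ to $\varsigma_{j+1}-\pi^\perp\cH_{j+1}/A'$. For large $J$ this is a continuous self-map of the compact convex parameter set. At a fixed point, $\cV_j=0$ and $\cH_j=0$ for all $j>J$. The resulting local solution satisfies
$$|x_j|^{N/2}u(x_j)\ge C^{-1}(r_j/\bar\la_j)^{N/2}\to\infty ,$$
so \eqref{est} fails.\hfill$\square$

\end{document}
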